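# Deviation inequalities with optimal costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Maurey's property (τ) for the exponential measure with a cost that has the best possible quadratic coefficient at the origin and dominates every admissible convex cost up to an additive constant. The same cost works for every measure with the same Poincaré constant. It gives Talagrand's deviation inequality with the enlargement $4\sqrt t\,B_2+tB_1$, where neither constant can be lowered. In a last section we describe all convex costs admissible for the exponential measure.

**Introduction.** Let $\xi$ be the probability measure on $\mathbb R$ with density $\frac12e^{-|x|}$. Talagrand [10] discovered that its powers concentrate on two scales: there are constants $a,b$ such that, for $\mu=\xi$,

$$\mu^n(A)\;\mu^n\{x\notin A+a\sqrt t\,B_2+b\,tB_1\}\le e^{-t}\tag{1}$$

for all $n$, all Borel sets $A$ and all $t>0$. Maurey [9] obtained $(a,b)=(6,9)$ from his main theorem, which says that $\xi^n$ satisfies property (τ) with a cost equal, in each coordinate, to $u^2/36$ near $0$ and of slope $2/9$ at infinity.

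This theorem has been sharpened and extended several times. Latała and Wojtaszczyk [7] showed that linear functions give an upper bound for all admissible convex costs. Małogrosz [8] proved that this bound is not itself admissible, and obtained $(a,b)=(4\sqrt2,2)$. Talagrand's transportation inequalities [11], translated into property (τ) (see [4]), give

$$a=\frac2{\sqrt{\lambda(1-\lambda)}},\qquad b=\frac1{1-\lambda},\qquad 0<\lambda<1 .$$

In this family $a=4$ forces $b=2$, while $b\to1$ forces $a\to\infty$. Bobkov and Ledoux [3], and Bobkov, Gentil and Ledoux [2], replaced $\xi$ by any measure satisfying a Poincaré inequality, with a similar conflict between the two constants.

We remove this conflict. Put

$$W(u)=|u|-8\log\Big(1+\frac{|u|}8\Big),\qquad V(u)=\max\Big\{W(u),\ |u|-2\log\Big(1+\frac{|u|}2\Big)-C\Big\},$$

where $C$ is a universal constant. After three lemmas in section I, we show in section II that $(\mu,W)$ satisfies (τ) exactly when the Poincaré constant of $\mu$ is at most that of $\xi$ (Theorem 1). Hence (1) holds for $\xi$ if and only if $a\ge4$ and $b\ge1$ (Corollary 1). In section III we raise $W$ to $V$ (Theorem 2). This is the main result: every convex cost admissible for $\xi$ is at most $V+C$, and the coefficient in $V(u)\sim u^2/16$ cannot be increased. In section IV we give a necessary and sufficient condition for a convex cost to be admissible for $\xi$ (Theorem 3). It yields the best constants in the inequalities of [7] and [8] for $\xi$, and the best constant term at infinity (Corollaries 2 and 3).

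## I. Property (τ) and the Poincaré inequality

We write $|x|$ for the Euclidean norm, and regard an even function $w$ on $\mathbb R$ also as the function $w(|x|)$ on $\mathbb R^k$. Set $(\varphi\square w)(x)=\inf_y\{\varphi(y)+w(x-y)\}$. For a probability measure $\mu$ and a cost $w\ge0$, the couple $(\mu,w)$ satisfies (τ) if

$$\int e^{\varphi\square w}d\mu\int e^{-\varphi}d\mu\le1$$

for all bounded measurable $\varphi$. We then call $w$ *admissible* for $\mu$. The inequality extends to unbounded $\varphi$. We use three facts from [9] (Lemma 1, Lemma 4 and, after scaling, Corollary 3).

* **(M1)** If $w$ is admissible for $\mu$, then $w_n(x)=\sum_{i=1}^n w(x_i)$ is admissible for $\mu^n$.
* **(M2)** If $w$ is admissible for $\mu$, then $\mu(A)\,\mu\{x\notin A+\{w<t\}\}\le e^{-t}$.
* **(M3)** If $w$ is admissible, convex, and at least $c|x|^2$ near $0$, then $\operatorname{Var}_\mu g\le\frac1{4c}\int|\nabla g|^2d\mu$.

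We say that $\mu$ satisfies (P) if, for every bounded Lipschitz function $g$ of class $C^1$,

$$\operatorname{Var}_\mu g\le4\int|\nabla g|^2d\mu .\tag{P}$$

Any Poincaré inequality takes this form after a dilation. When $\mu$ has a density, (P) extends by mollification to all bounded Lipschitz functions.

As is well known [3], $\xi$ satisfies (P). Indeed, if $g(0)=0$ then $\int g^2d\xi=2\int\operatorname{sgn}(x)gg'\,d\xi$, and one applies the Cauchy–Schwarz inequality. Truncations of $\sinh\theta x$, with $\theta\uparrow\frac12$, show that 4 is the best constant for $\xi$.

Let $\Lambda(v)=-\log(1-v^2)$, $|v|<1$, be the log-Laplace transform of $\xi$, and $\Lambda^*$ its Legendre transform. For $r\ge0$,

$$(\Lambda^*)'(r)=\frac r{1+\sqrt{1+r^2}}\le\frac r{1+r},\qquad\text{hence}\quad\Lambda^*(r)\le r-\log(1+r).\tag2$$

The first lemma records the known obstructions, from [9] and [7].

**Lemma 1.** *If $w$ is even, convex and admissible for $\xi$, then $\liminf_{u\to0}w(u)/u^2\le\frac1{16}$ and*
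$$w(u)\le2\Lambda^*(u/2)\le|u|-2\log(1+|u|/2).$$

Proof: The first assertion follows from (M3). Testing (τ) on $\varphi(x)=vx$ gives $w^*\ge2\Lambda$. Take Legendre transforms and use (2). ∎

The next lemma is a version, with the exact rate, of the exponential integrability of Lipschitz functions ([6], [1], [3]).

**Lemma 2.** *Let $\mu$ have a density and satisfy (P). If $g$ is 1-Lipschitz and $p=\mu\{g>0\}\le\frac12$, then*
$$\mu\{g\ge r\}\le84\,p\,e^{-r}\qquad(r>0).$$
*Consequently, a 1-Lipschitz function $g$ with median $m$ satisfies $\mu\{g\ge m+r\}\le42e^{-r}$ for all real $r$, and two sets at distance at least $r$ satisfy $\mu(A)\mu(B)\le42^2e^{-r}$.*

Proof: Let $h=\exp(\frac12\min(g_+,r))$ and $X=\int_{g>0}h\,d\mu$. The function $\sqrt h-1$ vanishes outside a set of measure $p\le\frac12$, so

$$\tfrac12(\sqrt X-\sqrt p)^2\le\tfrac12\int(\sqrt h-1)^2d\mu\le\operatorname{Var}_\mu\sqrt h\le X/4 .$$

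Thus $X\le12p$ and $\int h\,d\mu\le1+11p$. Next, (P) gives $\operatorname{Var}_\mu h\le\int_{0<g<r}h^2d\mu$, that is,

$$e^r\mu\{g\ge r\}+1-p\le\Big(\int h\,d\mu\Big)^2 .$$

Hence $e^r\mu\{g\ge r\}\le23p+121p^2\le84p$. The bound about the median follows. For two sets, apply it to $\operatorname{dist}(\cdot,A)$ and to its opposite, and multiply. ∎

For $0\le v<1$ define

$$H(v)=4\Big(\frac v{1-v}+\log(1-v)\Big)=4\sum_{j\ge2}\frac{j-1}j\,v^j .$$

Write $\operatorname{Ent}f=\int f\log f\,d\mu-\int f\,d\mu\,\log\int f\,d\mu$, and $\omega(g)=\inf_{c\in\mathbb R}\mu\{|g-c|\ge1\}$.

**Lemma 3.** *There is a universal $\delta>0$ with the following property. If $\mu$ has a density and satisfies (P), then every bounded $g$ with Lipschitz constant less than 1 satisfies*
$$\operatorname{Ent}e^g+\delta\,\omega(g)\int e^gd\mu\le\int H(|\nabla g|)\,e^gd\mu .$$

Bobkov and Ledoux [3] bound the entropy by $K\int|\nabla g|^2e^gd\mu$, where $K$ depends on the Lipschitz constant of $g$. The test function $se^{s/2}$ below comes from their work. The gain here is that the weight depends only on the local value of $|\nabla g|$. The term $\omega(g)$ will be needed in section III.

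Proof: Set $\theta(s)=se^s-e^s+1$, and consider the increasing $C^1$ function

$$\chi(s)=\sqrt2\,(e^{s/2}-1)\quad(s\le0),\qquad\chi(s)=\frac{se^{s/2}}{\sqrt2}\quad(s\ge0).$$

We claim that for all real $s$ and $0\le v<1$,

$$\theta(s)-\chi(s)^2+4\chi'(s)^2v^2+\sigma(s)\le H(v)e^s,\tag3$$

where $\sigma\ge0$ everywhere and $\sigma(s)\ge4\delta\max(1,e^s)$ for $|s|\ge1$.

The statement is invariant under adding a constant to $g$, so assume $\int\chi(g)\,d\mu=0$. Then (P) gives $\int\chi(g)^2d\mu\le4\int\chi'(g)^2|\nabla g|^2d\mu$. Also $\operatorname{Ent}e^g\le\int\theta(g)\,d\mu$, because $-Z\log Z\le1-Z$. Integrating (3), we get

$$\operatorname{Ent}e^g+4\delta J\le\int H(|\nabla g|)e^gd\mu,\qquad J=\int_{|g|\ge1}\max(1,e^g)\,d\mu .$$

Since $\omega(g)\le\min(1,J)$ and $\int e^gd\mu\le e+J$, we have $\omega(g)\int e^gd\mu\le4J$. The lemma follows.

Proof of the claim: For $s\le0$ we have $4\chi'^2=2e^s$, and $H(v)\ge2v^2$. So (3) holds with $\sigma=\chi^2-\theta$. Here $\sigma(0)=0$ and $\sigma'(s)=e^s(2-s-2e^{-s/2})<0$ for $s<0$.

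For $s\ge0$ we have $4\chi'^2=2(1+s/2)^2e^s$. As $H'(v)=4v/(1-v)^2$, the function $2(1+s/2)^2v^2-H(v)$ is maximal at $v=s/(2+s)$, where it equals $s^2/2-2s+4\log(1+s/2)$. So (3) holds with

$$\sigma(s)=e^s\big[s+1-e^{-s}-4\log(1+s/2)\big].$$

The bracket vanishes at $0$. Its derivative $e^{-s}-\frac{2-s}{2+s}$ is positive for $s>0$, because $\tanh(s/2)<s/2$. We may therefore take $4\delta=\min(\sigma(-1),\sigma(1)/e)$. ∎

## II. Talagrand's deviation inequality with the best constants

**Proposition.** *Let $\mu$ have a density and satisfy (P). Let $\varphi$ be 1-Lipschitz, with $|\varphi|\le L$ and $\mu\{\varphi>m\}\le\frac12$. Then, for $m'=m+8+4\log(1+L/2)$,*
$$\int e^{\varphi\square W}d\mu\int e^{-\varphi}d\mu\le\exp\big(-2\delta\,\mu\{\varphi>m'\}\big).$$

Two reductions apply to any 1-Lipschitz cost $w$, in particular to $W$ and $V$. First, it suffices to test (τ) on bounded 1-Lipschitz functions, since replacing $\varphi$ by $\varphi\square|\cdot|$ decreases $\varphi$ and leaves $\varphi\square w$ unchanged. Property (τ) therefore passes to weak limits. Second, if $X$ has a law $\mu$ satisfying (P) and $Z$ is an independent standard Gaussian vector, then the law of $(X+\sqrt\varepsilon Z)/\sqrt{1+\varepsilon/4}$ satisfies (P) and has a density. So in deducing (τ) from (P) we may assume that $\mu$ has a density.

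In $(\mathbb R^k)^n$ we put $B_2=\{\sum|x_i|^2\le1\}$ and $B_1=\{\sum|x_i|\le1\}$.

**Theorem 1.** *For a probability measure $\mu$ on $\mathbb R^k$, the following are equivalent.*

1. *$\mu$ satisfies (P).*
2. *$(\mu^n,W_n)$ satisfies (τ) for every $n$.*
3. *For every $n$, every Borel set $A$ and every $t>0$,*
$$\mu^n(A)\;\mu^n\{x\notin A+4\sqrt t\,B_2+tB_1\}\le e^{-t}.$$

Proof: The Proposition, the two reductions and (M1) show that 1 implies 2.

The inequality $1+y+y^2/2\le e^y$, with $y=\sqrt t/2$, gives $W(4\sqrt t+t)\ge t$. Thus $|u|\le4\sqrt{W(u)}+W(u)$. If $W_n(x)<t$, we can write $x_i=y_i+z_i$ with $|y_i|\le4\sqrt{W(x_i)}$ and $|z_i|\le W(x_i)$, and so $x\in4\sqrt tB_2+tB_1$. By (M2), 2 implies 3.

Finally we show that (1), with any $b$, implies the Poincaré inequality with constant $a^2/4$. The use of the central limit theorem for this purpose is known, see [5]. By mollification and scaling, it suffices to consider $g$ bounded together with its first two derivatives, of mean $0$ and variance $s^2>0$, with $\int|\nabla g|^2d\mu<1$. Put

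$$F(x)=n^{-1/2}\sum g(x_i),\qquad r=a\sqrt t/2,\qquad A=\{F\le-r,\ |\nabla F|\le1\}.$$

By Taylor's formula, $F\le r+O(n^{-1/2})$ on $A+a\sqrt tB_2+btB_1$. Let $n\to\infty$ in (1). The law of large numbers and the central limit theorem give $\mathbb P(sZ>r)^2\le e^{-t}$, with $Z$ standard Gaussian. Letting $t\to\infty$ yields $s\le a/2$. ∎

**Corollary 1.** *For $\mu=\xi$, inequality (1) holds for all $n$, $A$ and $t$ if and only if $a\ge4$ and $b\ge1$.*

Proof: Sufficiency is in Theorem 1. The last part of its proof shows that $a\ge4$ is necessary. For $n=1$ and $A=(-\infty,0]$, inequality (1) reads $\frac14e^{-a\sqrt t-bt}\le e^{-t}$, which forces $b\ge1$. ∎

**Remark 1.** By dilation, a measure with Poincaré constant $C_P$ satisfies (1) with $a=2\sqrt{C_P}$ and $b=\frac12\sqrt{C_P}$.

We turn to the proof of the Proposition. It follows the Hamilton–Jacobi method of [2], with a Hamiltonian that depends on time. For $|t|<1$ and $0\le v\le1$, put $h_t(v)=H(|t|v)/t^2$, with $h_0(v)=2v^2$. This function is continuous in $(t,v)$, and convex and increasing in $v$. For $-1<s\le t<1$ set

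$$c_{s,t}(x)=\sup_{|p|\le1}\Big\{\langle p,x\rangle-\int_s^th_r(|p|)\,dr\Big\}.$$

The series for $H$ gives $\int_0^1h_r(v)\,dr=4(-v-\log(1-v))$. The Legendre transform of $\lambda(-v-\log(1-v))$ is $u-\lambda\log(1+u/\lambda)$. Therefore

$$c_{s,t}\ge W,\qquad\text{and}\qquad c_{s,t}(x)\ge|x|-4\log(1+|x|/4)\ \text{ if }t\le0 .\tag4$$

Fix $T\in(\frac12,1)$ and let $f_t=\varphi\square c_{-T,t}$ for $|t|\le T$. Then $f_{-T}=\varphi$ and $-L\le f_t\le\varphi$. The function $f_t(x)$ is 1-Lipschitz in $x$ and Lipschitz in $t$. From $c_{r,t}(x+y)\le c_{r,s}(x)+c_{s,t}(y)$ we get

$$f_{t+\varepsilon}(x+\varepsilon q)\le f_t(x)+c_{t,t+\varepsilon}(\varepsilon q).$$

At every point of differentiability, hence almost everywhere, it follows that

$$\partial_tf+\langle q,\nabla f\rangle\le\sup_{|p|\le1}\{\langle p,q\rangle-h_t(|p|)\}\qquad\text{for all }q.$$

Taking for $q$ the gradient of $p\mapsto h_t(|p|)$ at $p=\nabla f$, we obtain $\partial_tf\le-h_t(|\nabla f|)$.

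Let $F(t)=\frac1t\log\int e^{tf_t}d\mu$, with $F(0)=\int f_0\,d\mu$. This function is continuous, and locally Lipschitz away from $0$. By Lemma 3, for almost every $t$,

$$t^2F'(t)=\frac{\operatorname{Ent}e^{tf_t}+t^2\int\partial_tf\;e^{tf_t}d\mu}{\int e^{tf_t}d\mu}\le-\delta\,\omega(tf_t).$$

For $t\le0$, (4) gives

$$\varphi-f_t\le\sup_{u\ge0}\{\min(u,2L)-u+4\log(1+u/4)\}=4\log(1+L/2).$$

So $f_t\le m$ on a set of measure at least $\frac12$, while $f_t>m+8$ on the set $\{\varphi>m'\}$, whose measure $\rho$ is at most $\frac12$. When $-\frac12\le t\le-\frac14$, the values of $tf_t$ on these two sets differ by more than 2, whence $\omega(tf_t)\ge\rho$. Integration gives $F(T)-F(-T)\le-2\delta\rho$. Since $f_T\ge\varphi\square W$, we conclude by letting $T\to1$. ∎

## III. The logarithmic term

The cost $W$ has the right slope at infinity, but it falls short of the bound in Lemma 1 by about $6\log|u|$. We now close this gap.

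**Theorem 2.** *There is a universal constant $C$ such that, with*
$$V(u)=|u|-\min\Big\{8\log\Big(1+\frac{|u|}8\Big),\ C+2\log\Big(1+\frac{|u|}2\Big)\Big\},$$
*the couple $(\mu^n,V_n)$ satisfies (τ) for every $n$ and every probability measure $\mu$ on $\mathbb R^k$ satisfying (P). Conversely, every even convex cost admissible for $\xi$ is at most $V+C$.*

Proof: The converse is Lemma 1. For the direct part, we may assume that $n=1$, that $\mu$ has a density and that $\varphi$ is bounded and 1-Lipschitz. Let $C\ge12$. The function $V$ is convex, 1-Lipschitz and strictly increasing on $[0,\infty)$, and

$$\gamma(r):=e^{V(r)-r}=\max\{(1+r/8)^{-8},\ e^{-C}(1+r/2)^{-2}\}$$

is decreasing. The function $\psi=\varphi\square V$ is 1-Lipschitz and $\psi\le\varphi$. Adding a constant, we may assume that $D$ is a median of $\varphi$ and $-D$ is a median of $\psi$, for some $D\ge0$.

*First case: $D\ge12$.* Put

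$$\alpha(s)=e^s\mu\{\psi\ge s\},\qquad\beta(s)=e^s\mu\{\varphi\le-s\}.$$

Their integrals over $\mathbb R$ are $\int e^\psi d\mu$ and $\int e^{-\varphi}d\mu$. By Lemma 2, their suprema $\alpha^*,\beta^*$ are at most $42e^{-12}$.

Let $x=s+s'$. If $x>0$, the sets $\{\psi\ge s\}$ and $\{\varphi\le-s'\}$ are at distance at least $r=V^{-1}(x)\ge x$, so Lemma 2 gives $\alpha(s)\beta(s')\le42^2\gamma(r)\le42^2\gamma(x)$. If $x\le0$, then $\alpha(s)\beta(s')\le e^x\le\gamma(|x|)$. In all cases,

$$\alpha(s)\beta(s')\le42^2\min\{e^{-24},\gamma(|x|)\}\le42^2e^{-12}\max\Big\{\Big(1+\frac{|x|}8\Big)^{-4},\Big(1+\frac{|x|}2\Big)^{-2}\Big\}.$$

The last maximum is at most $4/x^2$, and $4\cdot42^2e^{-12}<\frac1{16}$. Hence

$$\alpha(s)\beta(s')\le\frac1{16(s+s')^2}.$$

Now use the identity $\int_{\mathbb R}\min(A,K/x^2)\,dx=4\sqrt{AK}$. Choosing $s'$ with $\beta(s')$ arbitrarily close to $\beta^*$, we find $\int\alpha\le\sqrt{\alpha^*/\beta^*}$. In the same way $\int\beta\le\sqrt{\beta^*/\alpha^*}$. The product is at most 1.

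*Second case: $D<12$.* We truncate both functions, and pay for the truncation with the remainder in the Proposition. Let $L$ be large and $m'=20+4\log(1+L/2)<L$. Set

$$\varepsilon=168\,e^{12+m'}\int_{L-m'}^\infty\gamma(r)\,dr .$$

We have $e^{m'}=O(L^4)$, and the integral is at most $O(L^{-7})+2e^{-C}$. So we can fix $L$, and then $C$, both universal, in such a way that

$$\varepsilon\le\delta\qquad\text{and}\qquad\min(V,2L)\le W .$$

Let $\bar\varphi,\bar\psi$ be the truncations of $\varphi,\psi$ at the levels $\pm L$. Then

$$\bar\psi(y)-\bar\varphi(x)\le\min(V(y-x),2L)\le W(y-x).$$

In other words, $\bar\psi\le\bar\varphi\square W$ and $-\bar\varphi\le(-\bar\psi)\square W$. Apply the Proposition with $m=12$ to $\bar\varphi$ and to $-\bar\psi$, and take the geometric mean. With $p_+=\mu\{\varphi>m'\}$ and $p_-=\mu\{\psi<-m'\}$, this gives

$$\int e^{\bar\psi}d\mu\int e^{-\bar\varphi}d\mu\le e^{-\delta(p_++p_-)}.\tag5$$

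Let $g$ be the distance to the closed set $\{\varphi\le m'\}$. Then $\mu\{g>0\}=p_+\le\frac12$ and $\psi\le m'+V(g)$. By Lemma 2,

$$\int(e^\psi-e^L)_+d\mu\le\int_{V(r)>L-m'}e^{m'+V(r)}V'(r)\,\mu\{g>r\}\,dr\le84\,p_+e^{m'}\int_{L-m'}^\infty\gamma(r)\,dr .$$

Since $\int e^{\bar\psi}d\mu\ge\frac12e^{-12}$, we obtain $\int e^\psi d\mu\le(1+\varepsilon p_+)\int e^{\bar\psi}d\mu$. The same argument with the distance to $\{\psi\ge-m'\}$ gives $\int e^{-\varphi}d\mu\le(1+\varepsilon p_-)\int e^{-\bar\varphi}d\mu$. Together with (5) and $\varepsilon\le\delta$, these two bounds prove (τ). ∎

## IV. All convex costs for the exponential measure

In this section $w$ is an even convex function with $0\le w(u)\le|u|$. By Lemma 1, this upper bound excludes no admissible cost. The function

$$G(r)=\exp\big(\tfrac12w(2r)-r\big),\qquad r\ge0,$$

is continuous and nonincreasing, with $G(0)=1$. For $0\le\kappa\le1$ and $y\ge0$ put $j_\kappa(y)=\kappa-\sqrt{(\kappa^2-y^2)_+}$. This is nondecreasing in $y$, and $j_\kappa(y)\le\min(\kappa,y)$.

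**Theorem 3.** *The couple $(\xi,w)$ satisfies (τ) if and only if there is a positive locally Lipschitz function $S$ on $[0,\infty)$ such that*

$$(S+S')^2+G^2\le S^2\quad\text{almost everywhere},\tag6$$

$$S(r)+\int_0^rj_\kappa(G(s))\,ds\le1\quad\text{for all }r\ge0,\ 0\le\kappa\le1 .\tag7$$

Proof: Call *path* a 1-Lipschitz function $r:[0,\infty)\to[0,\infty)$, and set

$$\mathcal L(r)=\int_0^\infty G(r(z))\,e^{-(z-r(z))_+}\sqrt{1-r'(z)^2}\,dz .$$

We claim that (τ) holds if and only if $\mathcal L(r)\le1$ for every path. We first deduce the theorem from this claim. Note that $z-r(z)$ is nondecreasing along a path.

*Sufficiency.* Let $z_1$ be any point with $r(z_1)\ge z_1$. Let $r_0$ be the minimum of $r$ on $[0,z_1]$, and $\kappa=G(r_0)$. On this interval the Cauchy–Schwarz inequality gives

$$G(r)\sqrt{1-r'^2}\le\kappa-|r'|\sqrt{\kappa^2-G(r)^2}.\tag8$$

The path runs through $[r_0,r(z_1)]$, and $G\ge\kappa$ on $[0,r_0]$. So the contribution of $[0,z_1]$ to $\mathcal L(r)$ is at most $\int_0^{z_1}j_\kappa(G)$. If $r(z)\ge z$ for all $z$, (7) already gives $\mathcal L(r)\le1$.

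Otherwise choose $z_1$ with $r(z_1)=z_1$. For almost every $z>z_1$, (6) and the Cauchy–Schwarz inequality give

$$-\frac d{dz}\big(e^{r-z}S(r)\big)=e^{r-z}\big[S-(S+S')r'\big]\ge e^{r-z}G\sqrt{1-r'^2}.$$

(Where $r(z)$ falls in the exceptional null set of (6), we have $r'=0$ almost everywhere, and we use $S\ge G$.) The contribution of $[z_1,\infty)$ is thus at most $S(z_1)$, and (7) gives $\mathcal L(r)\le1$.

*Necessity.* For $r_1\ge0$ define

$$\ell(r_1)=\sup_{r(0)=r_1}\int_0^\infty e^{w(2r)/2-z}\sqrt{1-r'^2}\,dz,\qquad S(r_1)=e^{-r_1}\ell(r_1).$$

Thus $S(r_1)$ is the supremum of the contribution of $[r_1,\infty)$ to $\mathcal L(r)$, over paths with $r(r_1)=r_1$. In particular $S(0)\le1$.

Let $r_1>0$, and let $\kappa\in[0,1]$ maximize $\int_0^{r_1}j_\kappa(G)$. Then $\kappa\ge G(r_1)$. Let $r_0$ be the largest point of $[0,r_1]$ with $G(r_0)=\kappa$. The left difference quotients in $\kappa$ are nonnegative, so Fatou's lemma gives

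$$T:=\int_{r_0}^{r_1}\frac{\kappa\,ds}{\sqrt{\kappa^2-G(s)^2}}\le r_1 .$$

Consider the path that stays at $r_0$ until time $r_1-T$, and then increases with speed $\sqrt{1-G(r)^2/\kappa^2}$. It reaches $r_1$ at time $r_1$, and gives equality in (8) on $[0,r_1]$. Continuing it in an arbitrary way, we obtain (7). In particular $\ell$ is finite.

Following a straight line of slope $q\in[-1,1]$ for a time $h$ shows that

$$\ell(r)\ge e^{-h}\ell(r+qh)+\sqrt{1-q^2}\int_0^he^{w(2r+2qz)/2-z}dz\qquad(r+qh\ge0).$$

Taking $q=\pm1$, we see that $\log\ell$ is 1-Lipschitz. At points of differentiability we get $\ell\ge q\ell'+\sqrt{1-q^2}\,e^{w(2r)/2}$ for all $q$. Hence $\ell^2\ge\ell'^2+e^{w(2r)}$, which is (6).

Proof of the claim: Let $p$ be the density of $\xi$. For an increasing curve $(x,y)$, put $z=(x+y)/2$ and $r=|x-y|/2$. Since $|x|+|y|=2\max(|z|,r)$,

$$\sqrt{e^{w(x-y)}p(x)p(y)\,dx\,dy}=\tfrac12G(r)e^{-(|z|-r)_+}\sqrt{1-r'(z)^2}\,dz.\tag9$$

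Suppose that $\mathcal L\le1$ on all paths. We use the parametrization from Maurey's proof. Let $\varphi$ be bounded, $\psi=\varphi\square w$, $I_0=\int e^{-\varphi}d\xi$ and $I_1=\int e^\psi d\xi$. Let $x(t),y(t)$ be the quantile functions of $e^{-\varphi}\xi/I_0$ and $e^\psi\xi/I_1$. They are locally bi-Lipschitz, and

$$I_0I_1=e^{\psi(y)-\varphi(x)}p(x)p(y)x'y'\le e^{w(x-y)}p(x)p(y)x'y' .$$

Take square roots and integrate over $(0,1)$. By (9), each of the parts $z\ge0$ and $z\le0$ contributes at most $\frac12$. So $I_0I_1\le1$.

Conversely, assume (τ). By scaling and Fatou's lemma, it suffices to treat paths with Lipschitz constant less than 1. The formulas $x=z+r(|z|)$ and $y=z-r(|z|)$ then define an increasing homeomorphism $y=Y(x)$ of $\mathbb R$. Set

$$\varphi(x)=-\int_0^xw'(s-Y(s))\,ds,$$

where $w'$ is the right derivative. Since $w'$ is nondecreasing, $x\mapsto\varphi(x)+w(x-Y(x_0))$ is minimal at $x_0$. Thus $\psi=\varphi\square w$ satisfies $\psi(y)-\varphi(x)=w(x-y)$ along the curve. By (9) and the Cauchy–Schwarz inequality,

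$$\mathcal L(r)^2\le\int e^\psi d\xi\int e^{-\varphi}d\xi\le1 .\qquad∎$$

**Remark 2.** Condition (6) reads $G^2\le-S'(2S+S')$. It implies that $S$ decreases and that $S(0)\ge1$. Where $S\le\kappa$, it gives $G^2\le\kappa^2-(\kappa+S')^2$, so the left side of (7) is nonincreasing there. Hence (7) need only be checked when $\kappa\le S(r)$, and in that case it holds as soon as $(1+r)S(r)\le1$.

Latała and Wojtaszczyk [7] proved that $\Lambda^*(u/\beta)$ is admissible for $\xi$ when $\beta=9$. Małogrosz [8] proved that $2\Lambda^*(u/2\beta)$ is admissible for $\beta=2$, but not for $\beta=1$. We can now give both thresholds.

**Corollary 2.** *The cost $\Lambda^*(u/\beta)$ is admissible for $\xi$ if and only if $\beta\ge2$. The cost $2\Lambda^*(u/2\beta)$ is admissible if and only if $\beta\ge\sqrt2$.*

Proof: Necessity follows from Lemma 1, since $\Lambda^*(r)\sim r^2/4$ at $0$. Comparing derivatives with (2) gives $\Lambda^*(r)\le2\Lambda^*(r/\sqrt2)$. So it is enough to treat $w(2r)=2\Lambda^*(r/\sqrt2)$.

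Take $S(r)=e^{\Lambda^*(r)-r}$. By (2), $(1+r)S\le1$, so by Remark 2 only (6) has to be checked. With $s=\sqrt{1+r^2}$, it becomes

$$2\Lambda^*(r/\sqrt2)\le2\Lambda^*(r)+\log\frac2{1+s}.$$

Both sides vanish at $0$, and their derivatives satisfy

$$\frac r{1+\sqrt{(1+s^2)/2}}\le\frac{2r}{3+s}\le\frac{r(2s-1)}{s(1+s)}.\qquad∎$$

The bound given by linear functions is $2\Lambda^*(u/2)=u-2\log u+2\log(4/e)+o(1)$ as $u\to\infty$. The best constant term for an admissible cost is smaller.

**Corollary 3.** *The supremum of*
$$\liminf_{u\to\infty}\,\big(w(u)-u+2\log u\big)$$
*over the even convex costs admissible for $\xi$ is $2\log(4/\pi)$. It is the same if we also require $w\ge W$.*

Proof: We use the elementary identity

$$\int_0^\infty j_\kappa(c/s)\,ds=c\,\pi/2\qquad(\kappa,c>0).$$

If $w$ is admissible and $G(r)\ge c/r$ for $r\ge R$, then (7) gives $c\pi/2-\kappa R\le1$ for every $\kappa\in(0,1]$. So $c\le2/\pi$, which is the upper bound.

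Conversely, fix $c\in[\frac12,\frac2\pi)$. For large $b$ define $w$ by

$$G=\max(G_1,G_2),\qquad G_1(r)=(1+r/4)^{-4},\qquad G_2(r)=\frac c{r+b}.$$

The function $G_1$ corresponds to $W$. The cost $w$ is convex, and $w(u)-u+2\log u\to2\log(2c)$. We build $S$ from the two functions

$$S_1=(1+r/2)^{-2},\qquad S_2=\Big(\frac87(1+r/4)^{-7}+\frac{2c^2}{r+b}\Big)^{1/2}.$$

We have $-S_2S_2'=G_1^2+G_2^2\le S_2^2$, so $S_2$ satisfies (6) everywhere. Next,

$$-S_1'(2S_1+S_1')=(1+r)(1+r/2)^{-6}\ge G_1^2,$$

because the logarithm of the ratio vanishes at $0$ and has derivative $3r^2/[(1+r)(2+r)(4+r)]$. Where $S_1\ge S_2$, we also have $G_2\le S_1^2/2c\le(1+r/2)^{-4}$. So $S_1$ satisfies (6) wherever $G_2\le G_1$ or $S_2\le S_1$.

Choose $R$ so large that $\eta=S_1(R)$ satisfies

$$\frac87(1+R/4)^{-7}<\eta^2,\qquad\eta+\int_0^\infty\min(\eta,G_1)\,dr+\frac{c\pi}2\le1 .$$

Then choose $b$ so large that $S_2(R)<S_1(R)$ and $G_2\le G_1$ on $[0,R]$. Let $S=S_1$ on $[0,R]$ and $S=\max(S_1,S_2)$ beyond $R$. This function is locally Lipschitz and satisfies (6).

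By Remark 2, we check (7) only for $\kappa\le S(r)$. For $r\le R$ it follows from $(1+r)S_1\le1$. For $r>R$ we have $\kappa\le S(r)\le\eta$, and it follows from $j_\kappa(G)\le\min(\eta,G_1)+j_\kappa(G_2)$ and the choice of $R$. ∎

**Remark 3.** Under (P) alone, Theorem 2 determines the best cost at infinity up to an additive constant, but we have not determined that constant. Our costs on $\mathbb R^k$ are also radial. They do not settle the conjecture of [7] that every symmetric log-concave measure satisfies (τ) with a universal dilate of its own Cramér transform.
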